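\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\po}{\partial\Omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Absolute continuity of the Robin harmonic measure]{A short proof of the absolute continuity of the Robin harmonic measure on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David, Decio, Engelstein, Mayboroda and Michetti proved that, on a one-sided NTA domain whose boundary carries a doubling measure $\sigma$ of dimension greater than $n-2$, the Robin harmonic measure of every uniformly elliptic operator in divergence form is quantitatively mutually absolutely continuous with $\sigma$. We give a short proof of the full result, treating small and large scales together. One truncation argument in a thin layer along the boundary carries the interior Harnack inequality out to the boundary. The proof needs no theory of the Neumann problem, no auxiliary domains and no Green function.
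\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classical harmonic measure is very sensitive to geometry. In the plane it is carried by a set of dimension at most one, however large the boundary may be \cite{Mak,JW}, and in $\R^n$ its dimension stays a definite amount below $n$ \cite{Bou}. On boundaries of codimension one, its quantitative absolute continuity is tied to uniform rectifiability \cite{AHMMT}. The coefficients matter too: the elliptic measure of an operator on a ball can be singular \cite{CFK,MM}.

These obstructions disappear when the Dirichlet condition is replaced by the partially reflecting, or Robin, condition
\begin{equation}\label{e:problem}
\begin{cases}
-\diver(A\nabla u)=0&\text{in }\Omega,\\
\frac1a A\nabla u\cdot\nu+u=f&\text{on }\po,
\end{cases}
\end{equation}
where $0<a<\infty$ and $\nu$ is the outer normal. David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM} discovered that the measure representing the solutions of \eqref{e:problem} is comparable to surface measure, even for fractal boundaries and measurable coefficients. See \cite{EFM} for an introduction and \cite{DDEFMM} for further developments. The purpose of this paper is to give a simpler proof of their theorem, in its original generality.

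\subsection{Geometric assumptions}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded, open and connected, and put $\delta(x)=\dist(x,\po)$. We assume that the following hold for some $M>1$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} \emph{Corkscrews.} If $Q\in\po$ and $0<r<\diam(\Omega)/10$, then $\Omega\cap B(Q,r)$ contains a point where $\delta\ge r/M$.
\item\label{C2} \emph{Harnack chains.} Let $x,y\in\Omega$ satisfy $|x-y|<\diam(\Omega)/10$ and $|x-y|\le2^k\min(\delta(x),\delta(y))$, with $k\ge1$. Then a sequence of at most $Mk$ points $z_i\in\Omega$ leads from $x$ to $y$, with $|z_{i+1}-z_i|\le\delta(z_i)/10$.
\end{enumerate}
Let $\sigma$ be a finite Borel measure with support $\po$. We assume that for some $d>n-2$ and $c_d,C_\sigma>0$,
\begin{equation}\label{e:sigma}
\sigma(B(Q,2r))\le C_\sigma\,\sigma(B(Q,r)),\qquad
\sigma(B(Q,r))\ge c_d\,(r/s)^d\,\sigma(B(Q,s))
\end{equation}
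whenever $Q\in\po$ and $0<s<r<\diam(\Omega)$. In the language of \cite{DDEMM}, $(\Omega,\sigma)$ is a \emph{one-sided NTA pair of mixed dimension}. Lowering $d$ only weakens \eqref{e:sigma}, so we take $d\le n$.

The matrix $A$ is real and measurable, possibly nonsymmetric, with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A\xi|\le\lambda^{-1}|\xi|$ for some $\lambda>0$. All these hypotheses are in force throughout. A constant is \emph{structural} if it depends only on $n,M,d,c_d,C_\sigma,\lambda$. The letter $C$ denotes structural constants, while $C_*$ may also depend on $\Omega$, $\sigma$ and $a$.

\subsection{The Robin harmonic measure and the regularity of solutions}

Write $W=W^{1,2}(\Omega)$. A function $u\in W$ is a \emph{weak solution} of \eqref{e:problem} if
\begin{equation}\label{e:weak}
\int_\Omega A\nabla u\cdot\nabla\varphi+a\int_{\po}u\varphi\,d\sigma=a\int_{\po}f\varphi\,d\sigma
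\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}
Boundary values are traces, which are constructed in Section~\ref{s:prelim}.

\begin{theorem}[Existence and regularity]\label{t:exist}
For every bounded Borel function $f$ on $\po$ there is a unique weak solution $u_f$. It belongs to $C^{0,\alpha}(\overline\Omega)$ for a structural $\alpha\in(0,1)$. There are Borel probability measures $\omega^X$ on $\po$ such that $u_f(X)=\int f\,d\omega^X$ for all such $f$ and all $X\in\Omega$.
\end{theorem}

This contains \cite[Theorem 1.1]{DDEMM}. The measure $\omega^X$, which is already determined by continuous data, is the \emph{Robin harmonic measure}.

\subsection{Absolute continuity at all scales}

For $x_0\in\po$ and $r>0$ set
\[
\Delta=\po\cap B(x_0,r),\qquad \Lambda=\Lambda(x_0,r)=a\,r^{2-n}\sigma(\Delta).
\]

\begin{theorem}[Quantitative mutual absolute continuity]\label{t:main}
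For every $X\in\Omega$ we have $\sigma\ll\omega^X\ll\sigma$. Moreover, there are structural constants $C,\gamma>0$ such that
\begin{equation}\label{e:main}
C^{-1}(1+\Lambda)^{-\gamma}\,\frac{\sigma(E)}{\sigma(\Delta)}
\le\frac{\omega^X(E)}{\omega^X(\Delta)}
\le C(1+\Lambda)^{\gamma}\,\frac{\sigma(E)}{\sigma(\Delta)}
\end{equation}
for all $x_0\in\po$, $r>0$, $X\in\Omega\setminus B(x_0,Cr)$ and Borel sets $E\subset\Delta$.
\end{theorem}

The first assertion is Theorem 1.2 of \cite{DDEMM}. The cases $\Lambda\le1$ and $\Lambda\ge1$ of \eqref{e:main} are Theorems 1.3 and 1.4 there.

\subsection{Outline of the proof and comparison with earlier work}

As in \cite{DDEMM}, where the idea is credited to J.~Pipher, we use duality to reduce \eqref{e:main} to a Harnack inequality up to the boundary. That inequality is the main difficulty, and we obtain it as follows. Outside the layer $\{\delta\le\rho\}$, the interior Harnack inequality controls a positive solution from above and below, at the cost of a power of $\rho$. Functions supported in the layer obey a Sobolev and trace inequality with a small constant $C\rho^\theta$ (Section~\ref{s:prelim}). One truncation then shows that a solution cannot overshoot those bounds by much inside the layer (Section~\ref{s:harnack}). This yields both halves of the Harnack inequality. A large $\Lambda$ merely calls for a thinner layer, which explains the power of $\Lambda$ in \eqref{e:main}. Sections~\ref{s:exist} and~\ref{s:ac} deduce the two theorems.

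The proof in \cite{DDEMM} starts from the trace and Poincar\'e theory of \cite{DFM}. It establishes a Harnack inequality for the Neumann problem, using Moser iteration, a Carleson-type estimate and a logarithmic density lemma (see also \cite{HS}). This is transferred to the Robin problem by solving mixed problems on tent domains, which must themselves be given boundary measures of mixed dimension. Continuity up to the boundary is used to define $\omega^X$, and the density is identified by constructing a Green function and smoothing $A$. Our proof of Theorem~\ref{t:main} needs none of these steps.

The later papers \cite{WYY,MP} allow a variable coefficient $a$ on Ahlfors regular boundaries. They too go through boundary regularity and Green functions; in that setting \cite{WYY} proves H\"older continuity for bounded, and even some unbounded, data. Hara has recently proved general boundary Harnack principles on uniform domains. The axiomatic one in \cite{HaraA} covers Neumann conditions, and the one in \cite{HaraB}, proved by a De Giorgi iteration for quotients, extends to mixed Dirichlet--Robin conditions. Both use estimates for the volume of boundary layers, which we do not need.

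The individual devices below have earlier sources. That large values occur only in a thin layer, where Poincar\'e's inequality improves, is exploited in \cite[Lemma 3.3]{DDEMM}. Playing an interior Harnack bound against smallness in a layer is also the strategy of De Silva and Savin \cite{DS} for the Dirichlet problem. Lemma~\ref{l:layer} is a subcritical trace inequality of Adams type \cite{Ad}, proved by standard chaining (compare \cite{HK}). Lemma~\ref{l:growth} uses Stampacchia's truncations \cite{St} and the differential inequality of \cite[Chapter 2, Lemma 5.1]{LU}; variational lower bounds for Robin solutions appear in \cite{BGN}. The weighted supremum in Section~\ref{s:harnack} goes back to Krylov and Safonov \cite{KS}, and the function $g$ in Section~\ref{s:ac} is a variant of the averaged Green function of \cite{GW}.

Apart from textbook facts on Hilbert and Sobolev spaces, we use two results without proof. Both are also used in \cite{DDEMM}.

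\smallskip\noindent
\emph{Interior regularity} (\cite{Mo}; \cite[Theorems 8.20 and 8.22]{GT}). A weak solution of $\diver(A\nabla u)=0$ in a ball $B(y,2s)$ is continuous there. For $z\in B(y,s)$ it satisfies $|u(z)-u(y)|\le C(|z-y|/s)^{\alpha_0}\osc_{B(y,2s)}u$. If $u\ge0$, then $\sup_{B(y,s)}u\le C\inf_{B(y,s)}u$. Here $C$ and $\alpha_0>0$ depend only on $n$ and $\lambda$.

\smallskip\noindent
\emph{Density} (a consequence of Jones's extension theorem \cite[Theorem 1]{Jo}). Suppose that, for some $\varepsilon>0$, any $x,y\in\Omega$ with $|x-y|<\varepsilon$ are joined in $\Omega$ by a curve of length at most $|x-y|/\varepsilon$ along which $\delta(z)\ge\varepsilon\min(|z-x|,|z-y|)$. Then the restrictions of functions in $C_c^\infty(\R^n)$ are dense in $W$.

\section{Functional analytic preliminaries and a layer inequality}\label{s:prelim}

Given $x_0\in\po$ and $0<r\le\diam(\Omega)/200$, we may change variables by $x\mapsto(x-x_0)/r$ and divide the image of $\sigma$ by $\sigma(\Delta)$. This preserves the structural constants and leads to the \emph{normalized situation}
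\begin{equation}\label{e:norm}
0\in\po,\qquad\diam(\Omega)\ge200,\qquad\sigma(B(0,1))=1.
\end{equation}

\subsection{Paths into the domain}

Assume \eqref{e:norm}. For $x\in\overline\Omega$ and $0<s\le2$, let $x_s$ denote any point of $\Omega$ with
\begin{equation}\label{e:xs}
|x_s-x|\le2s,\qquad\delta(x_s)\ge s/M.
\end{equation}
If $\delta(x)\ge s$ we can take $x$ itself. Otherwise \ref{C1}, applied at a boundary point nearest to $x$, provides such a point.

\begin{lemma}\label{l:path}
Assume \eqref{e:norm} and let $0<s\le2$. Any $y,z\in\Omega$ with $|y-z|\le5s$ and $\delta(y),\delta(z)\ge s/(2M)$ are joined in $\Omega$ by a path of length at most $Ks$ on which $\delta\ge s/K$. Here $K\ge100$ is structural.
\end{lemma}

\begin{proof}
If $\delta(y)\ge6s$, take the segment. Otherwise join the consecutive points given by \ref{C2}. The number of segments is bounded, and $\delta$ changes by at most a tenth of its value along each. Thus $\delta$ remains comparable to $\delta(y)$, hence to $s$, and each segment has length at most $Cs$.
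\end{proof}

We fix this $K$. The lemma joins $x_s$ to $x_{s/2}$, and the balls of radius $s/K$ centered on that path lie in $\Omega\cap B(x,2Ks)$.

If $x,y\in\Omega$ and $s=|x-y|\le2$, the paths through $\dots,x_{s/2},x_s,y_s,y_{s/2},\dots$ together form a curve as in Jones's theorem. So $C_c^\infty(\R^n)$ is dense in $W$.

\subsection{The layer inequality and the trace}

Put $\Omega_\rho=\{x\in\Omega:\delta(x)>\rho\}$. In the normalized situation, let $\mu$ be the restriction to $B(0,2)$ of the measure $\mathbf 1_\Omega\,dx+\sigma$. Then
\begin{equation}\label{e:mu}
\mu(\R^n)\le C,\qquad\mu(B(y,s))\le Cs^d\quad\text{for all }y\in\R^n,\ s>0.
\end{equation}
The first bound follows from doubling, and gives the second for $s\ge1$. For $s<1$ the Lebesgue part is at most $Cs^n\le Cs^d$. If $B(y,s)$ contains a point $Q\in\po\cap B(0,2)$, then by \eqref{e:sigma} the other part is at most $\sigma(B(Q,2s))\le Cs^d\sigma(B(Q,3))\le Cs^d\sigma(B(0,5))\le Cs^d$.

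Since $d>n-2$, we can fix a structural $q>2$ such that
\[
\theta:=\frac dq-\frac{n-2}2>0.
\]

\begin{lemma}[Layer inequality]\label{l:layer}
Assume \eqref{e:norm}. For $0<\rho\le1/(2M)$ and every Lipschitz function $w$ on $\R^n$,
\begin{equation}\label{e:layer}
\|w\|_{L^q(\mu)}\le C\rho^\theta\|\nabla w\|_{L^2(\Omega)}+C\rho^{-n/2}\|w\|_{L^2(\Omega_\rho)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\overline\Omega$, and let $\langle w\rangle_s$ be the average of $w$ over $B(x_s,s/(2M))$. Link this ball to $B(x_{s/2},s/(4M))$ by a bounded number of balls of radius $s/K$ centered on the path from $x_s$ to $x_{s/2}$, so that consecutive balls share a volume at least $s^n/C$. Poincar\'e's inequality on each ball gives
\[
|\langle w\rangle_s-\langle w\rangle_{s/2}|\le Ce_s(x),\qquad
e_s(x):=\Big(s^{2-n}\int_{\Omega\cap B(x,2Ks)}|\nabla w|^2\Big)^{1/2}.
\]
Let $s_j=2^{1-j}M\rho$ for $j\ge0$. The ball defining $\langle w\rangle_{s_0}$ has radius $\rho$ and lies in $\Omega_\rho$, while $\langle w\rangle_{s_j}\to w(x)$. Hence
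\begin{equation}\label{e:pointwise}
|w(x)|\le C\sum_{j\ge0}e_{s_j}(x)+C\rho^{-n/2}\|w\|_{L^2(\Omega_\rho)}.
\end{equation}
Write $I=\|\nabla w\|_{L^2(\Omega)}$. Clearly $e_s^2\le s^{2-n}I^2$, and Fubini's theorem and \eqref{e:mu} give $\int e_s^2\,d\mu\le Cs^d\,s^{2-n}I^2$. Therefore
\[
\int e_s^q\,d\mu\le Cs^d\,(s^{2-n}I^2)^{q/2}=C(s^\theta I)^q.
\]
Take $L^q(\mu)$ norms in \eqref{e:pointwise} and sum the geometric series.
\end{proof}

\begin{corollary}\label{c:trace}
The restriction of Lipschitz functions to $\po$ extends uniquely to a bounded operator $\Tr:W\to L^2(\sigma)$. For $w\in W$ we have $\Tr(w^+)=(\Tr w)^+$. If $O$ is open and $w\le c$ in $\Omega\cap O$, then $\Tr w\le c$ $\sigma$-a.e.\ on $\po\cap O$. Finally,
\begin{equation}\label{e:coercive}
\|w\|_{L^2(\Omega)}\le C_*\big(\|\nabla w\|_{L^2(\Omega)}+\|\Tr w\|_{L^2(\sigma)}\big).
\end{equation}
\end{corollary}

\begin{proof}
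Cover $\po$ by finitely many balls of radius $\diam(\Omega)/200$ centered on it, and apply Lemma~\ref{l:layer} in each after normalizing. The rest of $\Omega$ is at a positive distance from $\po$. So, for some $\varepsilon>0$ and all Lipschitz $w$,
\begin{equation}\label{e:global}
\|w\|_{L^2(\Omega)}+\|w\|_{L^2(\sigma)}\le C_*\big(\|\nabla w\|_{L^2(\Omega)}+\|w\|_{L^2(\Omega_\varepsilon)}\big).
\end{equation}
By density, $\Tr$ exists and \eqref{e:global} holds on $W$. The maps $w\mapsto w^+$ and $w\mapsto\eta w$, for $\eta\in C_c^\infty(\R^n)$, are continuous on $W$ and on $L^2(\sigma)$ and preserve Lipschitz functions, so they commute with $\Tr$. The assertion about $O$ follows by considering $\eta(w-c)^+$ with $\eta\in C_c^\infty(O)$.

As $\Omega$ is connected, $\Omega_\varepsilon$ lies in a connected finite union of balls contained in $\Omega$. Poincar\'e's inequality on these balls gives a number $c$ with $\|w-c\|_{L^2(\Omega_\varepsilon)}\le C_*\|\nabla w\|_{L^2(\Omega)}$. By \eqref{e:global}, the norms of $w-c$ in $L^2(\sigma)$ and in $L^2(\Omega)$ obey the same bound. The first of these controls $|c|$ by the right side of \eqref{e:coercive}, and the second then gives \eqref{e:coercive}.
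\end{proof}

From now on we regard $w\in W$ as a function on $\overline\Omega$, equal to $\Tr w$ on $\po$. By density, \eqref{e:layer} holds for all $w\in W$, and any $\varphi\in W$ may be used in \eqref{e:weak}.

\subsection{Existence and the maximum principle}

\begin{lemma}\label{l:LM}
Let $\pi=a\sigma$, or $\pi=a\sigma+\mathbf 1_B\,dx$ with $B\subset\Omega$ a ball. For each $f\in L^2(\pi)$ there is a unique $u\in W$ such that
\[
\int_\Omega A\nabla u\cdot\nabla\varphi+\int u\varphi\,d\pi=\int f\varphi\,d\pi\qquad\text{for all }\varphi\in W,
\]
and $\|u\|_W\le C_*\|f\|_{L^2(\pi)}$. If $f\ge0$ then $u\ge0$, and if $f\le1$ then $u\le1$.
\end{lemma}

\begin{proof}
By Corollary~\ref{c:trace}, the form $\mathcal E(u,\varphi)$ on the left is bounded and coercive, so the Lax--Milgram theorem applies. If $f\ge0$, then $\mathcal E(u^-,u^-)=-\mathcal E(u,u^-)\le0$, so $u^-=0$. For the last assertion, note that $1-u$ is the solution with data $1-f$.
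\end{proof}

\section{The Harnack inequality at the boundary}\label{s:harnack}

Let $h\in L^2(\sigma)$. We say that $u\in W$ is a \emph{solution with flux $h$} in an open ball $B$ if
\begin{equation}\label{e:flux}
\int_\Omega A\nabla u\cdot\nabla\varphi=\int_{\po}h\varphi\,d\sigma
\end{equation}
for all $\varphi\in W$ that vanish outside a compact subset of $B$. In particular $\diver(A\nabla u)=0$ in $\Omega\cap B$, and $u$ is continuous there. A solution of \eqref{e:weak} has flux $a(f-u)$ in every ball. This section is devoted to the following estimate.

\begin{theorem}\label{t:harnack}
Let $x_0\in\po$, $0<r\le\diam(\Omega)/200$ and $b\ge1$. Let $u$ be a solution with flux $h$ in $B(x_0,5Kr)$, bounded and nonnegative in $\Omega\cap B(x_0,5Kr)$. Suppose that $r^{2-n}\sigma(\Delta)\,|h|\le bu$ $\sigma$-a.e.\ in this ball. Then, for a structural $\gamma>0$,
\[
\sup_{\Omega\cap B(x_0,r)}u\le C\,b^\gamma\inf_{\Omega\cap B(x_0,r)}u.
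\]
\end{theorem}

The boundary condition enters only through the next lemma.

\begin{lemma}[Smallness in a thin layer]\label{l:growth}
Assume \eqref{e:norm}. Let $x\in\Omega$ and $B=B(x,\tau)\subset B(0,2)$ with $\tau\le1$. Let $0<\rho\le1/(2M)$, $b\ge1$ and $m\ge0$. Suppose that $v$ is a solution with flux $h$ in $B$, and that
\[
v\le m\ \text{ in }\Omega\cap B,\qquad v\le0\ \text{ in }\Omega_\rho\cap B,\qquad h\le bm\ \text{ $\sigma$-a.e.\ on }B\cap\{v>0\}.
\]
Then $v(x)\le C_1\sqrt b\,\tau^{-1}\rho^\theta\,m$, where $C_1$ is structural.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, so by homogeneity let $m=1$. For $k>0$ put
\[
\psi(y)=|y-x|/\tau,\qquad w_k=\big(\min(v,1)-\psi-k\big)^+,\qquad U_k=\{y\in\overline\Omega:w_k(y)>0\}.
\]
Then $w_k\in W$ and $0\le w_k\le1$. It vanishes outside a compact subset of $B$, and also on $\Omega_\rho$. We have $v>0$ on $U_k$, and $\nabla w_k=(\nabla v-\nabla\psi)\mathbf 1_{U_k}$. Testing the equation for $v$ with $w_k$ gives
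\begin{align*}
\lambda\|\nabla w_k\|_{L^2(\Omega)}^2
&\le\int_{\po}hw_k\,d\sigma-\int_\Omega A\nabla\psi\cdot\nabla w_k\\
&\le b\,\mu(U_k)+(\lambda\tau)^{-1}\mu(U_k)^{1/2}\|\nabla w_k\|_{L^2(\Omega)}.
\end{align*}
Hence $\|\nabla w_k\|_{L^2(\Omega)}\le C\sqrt b\,\tau^{-1}\mu(U_k)^{1/2}$. The last term of \eqref{e:layer} vanishes for $w_k$, so H\"older's inequality yields
\begin{equation}\label{e:ode}
F(k):=\int w_k\,d\mu\le\|w_k\|_{L^q(\mu)}\,\mu(U_k)^{1-1/q}\le D\,\mu(U_k)^{p},
\end{equation}
where $D=C\sqrt b\,\tau^{-1}\rho^\theta$ and $p=\frac32-\frac1q>1$.

Since $F(k)=\int_k^\infty\mu(U_t)\,dt$, the function $F$ is Lipschitz, and \eqref{e:ode} says that $-F'\ge(F/D)^{1/p}$ a.e. As long as $F>0$, the function $(F/D)^{1-1/p}$ therefore decreases at a rate of at least $(1-1/p)/D$. It is at most $C$ by \eqref{e:ode} and \eqref{e:mu}, so $F(k)=0$ for some $k\le CD$. Thus $v\le\psi+CD$ in $\Omega\cap B$, almost everywhere and then everywhere by continuity. Evaluate at $x$.
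\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:harnack}]
Normalizing multiplies the flux by $r^{2-n}\sigma(\Delta)$. So we may assume \eqref{e:norm}, with $x_0=0$, $r=1$ and $|h|\le bu$.

Choose $P\in\Omega\cap B(0,2)$ with $\delta(P)\ge2/M$. There is a structural $N>0$ such that, for $0<\rho\le1/2$,
\begin{equation}\label{e:chain}
\rho^Nu(P)\le u(x)\le\rho^{-N}u(P)\qquad\text{for }x\in\Omega_\rho\cap B(0,2).
\end{equation}
Indeed, in \eqref{e:xs} we may take $x_2=P$, and $x_s=x$ once $s\le\rho$. It takes at most $3\log_2(1/\rho)$ halvings of $s$ to pass from one to the other. At each halving, $u(x_s)$ and $u(x_{s/2})$ are comparable, by the interior Harnack inequality along the path of Lemma~\ref{l:path}. All the balls used lie in $\Omega\cap B(0,5K)$.

Put $\gamma=N/\theta$ and $H=(2^{\gamma+1}C_1\sqrt b\,)^\gamma$. To each $\tau\in(0,1]$ we attach the thickness $\rho$ given by
\begin{equation}\label{e:rho}
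C_1\sqrt b\,\tau^{-1}\rho^\theta=2^{-\gamma-1},\qquad\text{that is,}\qquad\rho^{-N}=H\tau^{-\gamma}.
\end{equation}
We may assume that $C_1\ge(2M)^\theta$, so that $\rho\le1/(2M)$.

\smallskip\noindent\textbf{Lower bound.}
Let $x\in\Omega\cap B(0,1)$. Take $\tau=1$, $m=u(P)/H$ and $v=m-u$. Then $v\le m$ in $\Omega\cap B(x,1)$, and $v\le0$ in $\Omega_\rho\cap B(x,1)$ by \eqref{e:chain}. Where $v>0$, its flux satisfies $-h\le bu\le bm$. Lemma~\ref{l:growth} gives $v(x)\le m/2$, that is,
\[
u(x)\ge u(P)/(2H).
\]

\smallskip\noindent\textbf{Upper bound.}
Set $\tau(y)=1-|y|/2$ and
\[
S=\sup_{y\in\Omega\cap B(0,2)}\tau(y)^\gamma u(y)<\infty.
\]
Fix $x\in\Omega\cap B(0,2)$ and take $\tau=\tau(x)$. On $B(x,\tau)$ we have $\tau(y)>\tau/2$. So this ball lies in $B(0,2)$, and in it $u\le m:=(2/\tau)^\gamma S$ and $h\le bm$. By \eqref{e:chain} and \eqref{e:rho}, Lemma~\ref{l:growth} applies to $v=u-H\tau^{-\gamma}u(P)$ and gives $v(x)\le2^{-\gamma-1}m$. In other words,
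\[
\tau(x)^\gamma u(x)\le Hu(P)+S/2.
\]
Taking the supremum over $x$, we find $S\le2Hu(P)$. Hence $u\le2^{\gamma+1}Hu(P)$ in $\Omega\cap B(0,1)$. Since $H^2=Cb^\gamma$, the two bounds prove the theorem.
\end{proof}

\section{Existence of the Robin harmonic measure and H\"older continuity}\label{s:exist}

We now prove Theorem~\ref{t:exist}. Only the construction of the measure is needed for Theorem~\ref{t:main}.

\begin{proof}[Construction of $\omega^X$]
Lemma~\ref{l:LM} gives a unique weak solution $u_f$ for each $f\in L^2(\sigma)$. Fix $X\in\Omega$. The linear functional $f\mapsto u_f(X)$ is positive. It is bounded on $L^2(\sigma)$, because for $f\ge0$ the interior Harnack inequality bounds $u_f(X)$ by $C$ times the average of $u_f$ over $B(X,\delta(X)/2)$. So there is a nonnegative $k^X\in L^2(\sigma)$ such that
\begin{equation}\label{e:kernel}
u_f(X)=\int_{\po}f\,d\omega^X,\qquad d\omega^X:=k^X\,d\sigma.
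\end{equation}
The solution with data $1$ is the constant $1$, so $\omega^X$ is a probability measure.
\end{proof}

\begin{proof}[Proof of the H\"older continuity]
This is the usual deduction from a Harnack inequality \cite{Mo}. We may assume that $0\le f\le1$. Then $u=u_f$ takes values in $[0,1]$, and its flux satisfies $|h|\le a$. Fix $x_0\in\po$ and let $O(r)=\osc_{\Omega\cap B(x_0,r)}u$.

For $r\le\diam(\Omega)/200$, let $\underline u$ and $\overline u$ be the infimum and supremum of $u$ over $\Omega\cap B(x_0,5Kr)$. The functions $u-\underline u+\Lambda$ and $\overline u-u+\Lambda$ are at least $\Lambda$ there, and $r^{2-n}\sigma(\Delta)|h|\le\Lambda$. So Theorem~\ref{t:harnack} applies to both with $b=1$. Adding the two inequalities gives
\[
O(5Kr)+O(r)+2\Lambda\le C\big(O(5Kr)-O(r)+2\Lambda\big).
\]
By \eqref{e:sigma}, $\Lambda\le C_*r^{d+2-n}$. Hence $O(r)\le\eta\,O(5Kr)+C_*r^{d+2-n}$, with $\eta=\frac{C-1}{C+1}<1$. Choose a structural $\alpha$ with $0<\alpha<\min(1,\alpha_0,d+2-n)$ and $\eta(5K)^\alpha<1$. Since $O\le1$, iteration gives $O(r)\le C_*r^\alpha$ for all $r>0$, uniformly in $x_0$.

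Given $x,y\in\Omega$, let $x_0$ be a boundary point nearest to $x$. If $|x-y|\ge\delta(x)/2$, then $|u(x)-u(y)|\le O(4|x-y|)$. Otherwise interior regularity gives $|u(x)-u(y)|\le C(|x-y|/\delta(x))^\alpha O(2\delta(x))$. In both cases $|u(x)-u(y)|\le C_*|x-y|^\alpha$.
\end{proof}

\section{Absolute continuity of the Robin harmonic measure}\label{s:ac}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:kernel}, $\omega^X\ll\sigma$. Let $B=B(X,\delta(X)/2)$. Apply Lemma~\ref{l:LM} to the transpose $A^T$, with $\pi=a\sigma+\mathbf 1_B\,dx$ and $f=\mathbf 1_B$. We obtain $g\in W$ with $0\le g\le1$ and
\begin{equation}\label{e:g}
\int_\Omega A^T\nabla g\cdot\nabla\varphi+a\int_{\po}g\varphi\,d\sigma=\int_B(1-g)\varphi\qquad\text{for all }\varphi\in W.
\end{equation}
The number $J=\int_B(1-g)$ is positive. Otherwise $g=1$ on $B$, so the right side of \eqref{e:g} vanishes, and uniqueness gives the contradiction $g=0$.

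For a Borel set $E\subset\po$, let $u=u_{\mathbf 1_E}$. Testing \eqref{e:weak} with $g$ and \eqref{e:g} with $u$ produces the same left side, so
\[
a\int_Eg\,d\sigma=\int_B(1-g)\,u.
\]
By the interior Harnack inequality, $u$ is comparable on $B$ to $u(X)=\omega^X(E)$. Thus
\begin{equation}\label{e:dual}
C^{-1}\omega^X(E)\le\frac aJ\int_Eg\,d\sigma\le C\,\omega^X(E).
\end{equation}
In particular the trace of $g$ is not zero. So $g$ does not vanish identically in the connected open set $\Omega\setminus\overline B$, and by the interior Harnack inequality it is positive there.

Now suppose that $x_0\in\po$ and $|X-x_0|\ge10Kr$. Then $r\le\diam(\Omega)/200$, and $B$ does not meet $B(x_0,5Kr)$ because $\delta(X)\le|X-x_0|$. In the latter ball $g$ is a solution for $A^T$ with flux $-ag$. Theorem~\ref{t:harnack}, with $b=1+\Lambda$, provides a number $t>0$ such that
\[
t\le g\le C(1+\Lambda)^\gamma\,t\qquad\text{in }\Omega\cap B(x_0,r).
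\]
By Corollary~\ref{c:trace} the same bounds hold $\sigma$-a.e.\ on $\Delta$. Then \eqref{e:dual} gives
\begin{equation}\label{e:final}
C^{-1}\,\frac{at}J\,\sigma(E)\le\omega^X(E)\le C(1+\Lambda)^\gamma\,\frac{at}J\,\sigma(E)\qquad\text{for }E\subset\Delta.
\end{equation}
Dividing by the same estimate for $E=\Delta$ proves \eqref{e:main}. Finally, with $r=\delta(X)/(10K)$, estimate \eqref{e:final} holds at every $x_0\in\po$. Finitely many of the corresponding sets $\Delta$ cover $\po$, and therefore $\sigma\ll\omega^X$.
\end{proof}

\end{document}
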